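\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Stable localization of gravity by a confining potential in arbitrary extra dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We realize the localization of gravitons by a confining potential as an exact solution of a ghost-free scalar-tensor theory with any number $n$ of non-compact extra dimensions. The potential may be any uniformly convex function satisfying a mild growth condition, and no transverse symmetry is needed. The linearized theory is diagonalized completely. Its only massless field is the four-dimensional graviton, and the masses of spin two, one and zero are all positive and quantized. We also prove a positive energy theorem for the full nonlinear theory, in which only the vacuum has zero energy. The convexity condition behind these results is the strict null energy condition, so it is sharp up to the degenerate case.
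\vspace{5mm}\\
PACS: 04.50.-h, 04.30.-w, 04.20.Cv
\end{abstract}

\section{Introduction}

Extra dimensions need not be compact in order to escape observation. Randall and Sundrum showed that a warped fifth dimension can bind a massless graviton to a brane and reproduce Newton's law at large distances \cite{RS}. A bound graviton is, however, only one of the requirements on such a model. The background must solve the field equations, and the vector and scalar fluctuations must contain no ghosts or tachyons. With several extra dimensions these fluctuations form coupled systems of partial differential equations, and their stability is the difficult part of the problem.

Three approaches to localization are relevant here. The first extends the Randall-Sundrum geometry to higher codimension by means of brane junctions or topological defects \cite{ADDK,CHT,GRS}. The spin-two operator is known in any codimension \cite{CEHS}, and general theorems constrain its spectrum \cite{DDMT}, but they do not address the lower spins. There are also no-go theorems for localization with two or more non-compact dimensions \cite{Li}.

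The second approach uses a soft wall. A quadratic dilaton gives the graviton a discrete spectrum of oscillator type, and it can be generated by scalar fields \cite{BG}. Stability has been studied with the help of a superpotential \cite{DFGK,George}, and a Witten-Nester argument for domain walls was given in \cite{FNSS}, where the existence of the required spinor was assumed. These results concern one extra dimension.

The third approach is that of Yazdani, Atazadeh and Jalalzadeh \cite{YAJ}. They add a term $\frac12{\cal V}g_{AB}$, with ${\cal V}$ quadratic in the extra coordinates, to the bulk stress tensor, and find a quantized graviton mass in any codimension. Their model is not a closed system of field equations, because the Bianchi identity forces ${\cal V}$ to be constant wherever there is no other matter. In addition, only the components $h_{\mu\nu}$ of the perturbation are kept.

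In this paper we obtain the confining potential from an action, for a flat brane and any number $n$ of extra dimensions. The harmonic well is replaced by a general uniformly convex one. We show that there is exactly one massless field, the graviton, and that all other masses are positive and quantized, with explicit lower bounds. We then prove the inequality $E\ge|P|$ for the nonlinear theory, including the necessary existence argument. To our knowledge neither result was known in arbitrary codimension.

\section{The model}

Let $x^\mu$ be four brane coordinates and $y^a$, $a=1,\dots,n$, the extra coordinates. Capital indices $A,B,C$ run over both sets. Given a smooth function $W$ on $\mathbb R^n$, we write $W'=(W_a)$ for its gradient, $W''=(W_{ab})$ for its Hessian and $\Delta W=W_{aa}$. We introduce $n$ scalar fields $\phi^a$ with the action
\begin{equation}\label{action}
S=\frac12\int d^{n+4}x\sqrt{-g}\,e^{-W}\Big[R+(W_aW_b-W_{ab})\,\partial_A\phi^a\partial^A\phi^b-V\Big],
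\end{equation}
where $V=\Delta W-|W'|^2$ and all these functions are evaluated at $\phi$. If additional matter with stress tensor $T_{AB}$ is present, the metric equation is
\begin{equation}\label{eom}
{\cal R}_{AB}-\tfrac12{\cal S}g_{AB}=e^{W}T_{AB},
\end{equation}
with
\begin{align}
{\cal R}_{AB}&=R_{AB}+W_{;AB}-W_{ab}\,\partial_A\phi^a\partial_B\phi^b,\nonumber\\
{\cal S}&=R+2W^{;A}{}_{;A}-W^{;A}W_{;A}-W_{ab}\,\partial_A\phi^a\partial^A\phi^b-V.\nonumber
\end{align}
Both ${\cal R}_{AB}$ and ${\cal S}$ vanish for
\begin{equation}\label{vac}
g_{AB}=\eta_{AB},\qquad \phi^a=y^a .
\end{equation}
The scalar equations then follow from the Bianchi identity, since the $d\phi^a$ are linearly independent. Thus (\ref{vac}) is an exact vacuum with a flat and complete bulk. The use of scalar fields as internal coordinates goes back to \cite{GMZ}.

Put $u=e^{W/(n+2)}$. In the Einstein frame $g^E=u^{-2}g$, the action describes a minimally coupled sigma model with potential $u^2V$ and target metric
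\begin{equation}\label{G}
G_{ab}=W_{ab}+\frac{W_aW_b}{n+2}=(n+2)\frac{u_{ab}}{u}.
\end{equation}
The kinetic energy is positive exactly when $u$ has positive Hessian. Moreover, the Ricci tensor of $u^{-2}\eta$ obeys $R^E_{AB}\ell^A\ell^B=G_{ab}\ell^a\ell^b$ for every null vector $\ell$. If $G$ has a negative eigenvalue somewhere, no matter obeying the null energy condition can support this geometry.

We call $W$ {\it admissible} if
\begin{itemize}
\item[(i)] $G>0$ everywhere;
\item[(ii)] $W''$ is bounded below by a positive constant outside a compact set;
\item[(iii)] $|W''|\le C(1+|W'|)$.
\end{itemize}
Here and below $C$ and $c$ denote positive constants that may change from line to line. Condition (ii) expresses confinement, and (iii) is a growth condition. Together, (i) and (ii) give $G\ge c$ and $W''\ge-C$. We assume admissibility unless stated otherwise. The four-dimensional Planck mass is then finite, and we normalize $\int e^{-W}d^ny=1$, so that $8\pi G_N=1$.

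\section{Linearization}

We write $\av f=\bar f=\int f e^{-W}d^ny$, and use $\|\cdot\|$ for the corresponding $L^2$ norm, summed over all index values. The associated Sobolev space is $H^1$. In this section and the next, $\nabla$ is the gradient in $y$. We set
\[
D_a=\partial_a-W_a,\qquad D_\mu=\partial_\mu,\qquad L=-D_a\partial_a,\qquad (d\xi)_{ab}=\partial_a\xi_b-\partial_b\xi_a .
\]

We first collect some standard facts. For compactly supported $f$, integration by parts gives $\av{|W'|^2f^2}=\av{f^2\Delta W}+2\av{fW'\cdot\nabla f}$. By (iii) and density,
\begin{equation}\label{vill}
\|\,|W'|f\|+\|\,|W''|f\|\le C\|f\|_{H^1}.
\end{equation}
Since $|W'|\to\infty$, the inclusion $H^1\subset L^2$ is compact. Hence $L$ has discrete spectrum, and its kernel consists of the constants.

For a one-form $\xi$, the relation $D_a\partial_b=\partial_bD_a+W_{ab}$ gives the Bochner identities
\begin{align}
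\av{\partial_a\xi_b\,\partial_b\xi_a}&=\|D\cdot\xi\|^2-\av{W''(\xi,\xi)},\label{B1}\\
\|\nabla\xi\|^2+\av{W''(\xi,\xi)}&=\tfrac12\|d\xi\|^2+\|D\cdot\xi\|^2 .\label{B2}
\end{align}
By a cutoff argument, a one-form in $L^2$ whose curl and weighted divergence are in $L^2$ belongs to $H^1$. The same is true of two-forms. A closed one-form in $L^2$ is the gradient of an $H^1$ function, by the Poincar\'e inequality, so there are no harmonic one-forms. Compactness then gives
\begin{equation}\label{korn}
\|\xi\|_{H^1}\le C\big(\|d\xi\|+\|D\cdot\xi\|\big),
\end{equation}
together with the Hodge decomposition used below.

Now let $g=\eta+h$. We use the diffeomorphisms along $y$ to keep $\phi^a=y^a$. With $\chi=\frac12h^A{}_A$, the variations of the two tensors in (\ref{eom}) are
\[
\delta{\cal R}_{AB}=D_C\,\delta\Gamma^C_{AB}-\partial_A\partial_B\chi,\qquad
\delta{\cal S}=D_AD_Bh^{AB}-2D_A\partial^A\chi .
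\]
The quadratic action is therefore $\frac12\int d^4x\,\av{\cal L}$, where
\begin{equation}\label{L2}
{\cal L}=-\tfrac14\partial_Ch_{AB}\partial^Ch^{AB}+\tfrac12\partial_Ch_{AB}\partial^Ah^{CB}
+\chi D_AD_Bh^{AB}+\partial_A\chi\partial^A\chi .
\end{equation}
Write $A_{\mu a}=h_{\mu a}$, $s_{ab}=h_{ab}$, $t=\frac12\tr s$ and $H=\eta^{\mu\nu}h_{\mu\nu}$. The diffeomorphisms along $x$ allow us to impose $D_aA_{\mu a}=0$, and only the four-dimensional ones remain. For $s\in H^1$ we decompose
\begin{equation}\label{hodge}
D_as_{ab}=\partial_bv+w_b,\qquad w_b=D_a\Omega_{ab},\qquad \Omega=d\beta,
\end{equation}
with $\bar v=0$ and $D\cdot\beta=0$. The parts $\nabla v$ and $w$ are orthogonal.

Let ${\cal L}_0(h)$ be the quadratic Einstein-Hilbert Lagrangian of $h_{\mu\nu}$ in four dimensions. Put $R_1(h)=\partial^\mu\partial^\nu h_{\mu\nu}-\Box H$ and $F_{\mu\nu a}=\partial_\mu A_{\nu a}-\partial_\nu A_{\mu a}$. Up to total derivatives, (\ref{L2}) becomes
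\begin{align}
{\cal L}={}&{\cal L}_0(h)-\tfrac14(h_{\mu\nu}Lh^{\mu\nu}-HLH)+tR_1(h)+HL(t-\tfrac12v)\nonumber\\
&-\tfrac14F^2-\tfrac14(dA_\mu-\partial_\mu\Omega)^2+\tfrac14(\partial_\mu\Omega)^2-\tfrac14(\partial_\mu s)^2+(\partial_\mu t)^2\nonumber\\
&-\tfrac14|\nabla s|^2+\tfrac12\partial_cs_{ab}\,\partial_as_{cb}+|\nabla t|^2-\nabla t\cdot\nabla v .\label{split}
\end{align}
To remove the mixing we substitute
\[
A_\mu=\hat A_\mu+\partial_\mu\beta,\qquad
h_{\mu\nu}=\hat h_{\mu\nu}+2\sigma\eta_{\mu\nu}+2\partial_\mu\partial_\nu\Phi .
\]
The terms linear in $\hat h$ are $(2\sigma+t-L\Phi)R_1(\hat h)+\hat HL(3\sigma+t-\frac12v)$. They vanish for
\begin{equation}\label{sigma}
6\sigma=v-\tr s-\tfrac12\av{\tr s},\qquad L\Phi=2\sigma+t .
\end{equation}
The second equation is solvable because its right side has zero mean. The part of the first line of (\ref{split}) that is independent of $\hat h$ is then $6(\partial_\mu\sigma)^2+6\partial_\mu t\,\partial^\mu\sigma-12|\nabla\sigma|^2$. Using $t+3\sigma=\frac12v+\bar\sigma$, we arrive at
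\begin{align}
\av{\cal L}={}&\av{{\cal L}_0(\hat h)-\tfrac14(\hat h_{\mu\nu}L\hat h^{\mu\nu}-\hat HL\hat H)}
-\tfrac14\av{\hat F^2+(d\hat A_\mu)^2}\nonumber\\
&-\tfrac14\big[{\cal T}(\partial_\mu s,\partial^\mu s)+{\cal P}(s,s)\big].\label{diag}
\end{align}
The two quadratic forms are
\begin{align}
{\cal T}&=\|s\|^2-\|\Omega\|^2-\|v\|^2+12\|\sigma-\bar\sigma\|^2+8\bar\sigma^2,\label{T}\\
{\cal P}&=\|\nabla s\|^2-2\av{\partial_cs_{ab}\,\partial_as_{cb}}+\|\nabla v\|^2+12\|\nabla\sigma\|^2.\label{P}
\end{align}
No four-dimensional operator has been inverted, so (\ref{diag}) also accounts for the massless modes.

\section{Wave functions and mass quantization}

\subsection{Spin two and spin one}

Expand $\hat h_{\mu\nu}$ in eigenfunctions of $L$. The constant mode is a massless graviton, and each other mode is a Fierz-Pauli field whose squared mass is the eigenvalue. In Schr\"odinger form,
\begin{equation}\label{schr}
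e^{-W/2}Le^{W/2}=-\Delta+\tfrac14|W'|^2-\tfrac12\Delta W ,
\end{equation}
and the massless graviton has the localized wave function $e^{-W/2}$.

The second term of (\ref{diag}) is a sum of Proca fields, with
\[
-D_a(d\hat A)_{ab}=M^2\hat A_b,\qquad D\cdot\hat A=0 .
\]
By (\ref{korn}) and compactness, these masses are discrete and strictly positive. There are no such fields for $n=1$.

\subsection{Spin zero}

The scalar masses are the eigenvalues of ${\cal P}$ relative to ${\cal T}$. Neither form is manifestly positive. We show that both are controlled by $G$.

Consider first the kinetic form. For any one-form $\xi$, put $z_{ab}=s_{ab}-\partial_a\xi_b-\partial_b\xi_a$. Equations (\ref{B1}) and (\ref{hodge}) give
\[
\|z\|^2+4\av{W''(\xi,\xi)}=\|s\|^2-\|\Omega\|^2-\|v\|^2+\|d\xi-\Omega\|^2+\|2D\cdot\xi-v\|^2 .
\]
Choose $\xi$ to be $\beta$ plus a gradient, in such a way that
\begin{equation}\label{xi}
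d\xi=\Omega,\qquad 2D\cdot\xi=v-2(\sigma-\bar\sigma).
\end{equation}
Then
\begin{equation}\label{T2}
{\cal T}=\|z\|^2+8\|\sigma\|^2+4\av{W''(\xi,\xi)},
\end{equation}
and (\ref{hodge}), (\ref{sigma}) and (\ref{xi}) imply
\begin{equation}\label{con}
\tr z+4\sigma=-2W_a\xi_a,\qquad D_az_{ab}=2\partial_b\sigma-2W_{ab}\xi_a .
\end{equation}
The Cauchy-Schwarz inequality gives $(\tr z+4\sigma)^2\le(n+2)(|z|^2+8\sigma^2)$. Hence
\begin{equation}\label{Tpos}
{\cal T}\ge4\av{G(\xi,\xi)} .
\end{equation}
If ${\cal T}=0$, then $\xi=0$, and (\ref{T2}) gives $z=\sigma=0$. Thus ${\cal T}$ is positive definite.

For the potential form we use the non-symmetric tensor
\[
k_{ab}=s_{ab}+\Omega_{ab}=z_{ab}+2\partial_a\xi_b .
\]
We write $(\curl k)_{abc}=\partial_ak_{bc}-\partial_bk_{ac}$ and $W''(k,k)=W_{cd}k_{ac}k_{ad}$, and similarly for $G$. Applying (\ref{B2}) to the first index gives
\begin{equation}\label{B3}
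\tfrac12\|\curl k\|^2=\|\nabla k\|^2+\av{W_{ab}k_{ac}k_{bc}}-\|D_ak_{ac}\|^2 .
\end{equation}
The same identity holds for $\Omega$. Since $\Omega$ is closed, $(\curl\Omega)_{abc}=-\partial_c\Omega_{ab}$, and so
\begin{equation}\label{B4}
\|w\|^2=\tfrac12\|\nabla\Omega\|^2+\av{W''(\Omega,\Omega)} .
\end{equation}
Add $\av{W''(k,k)}$ to (\ref{B3}). The terms that mix $s$ and $\Omega$ through $W''$ cancel. Using (\ref{B4}) and $D_ak_{ac}=\partial_cv+2w_c$, we find
\[
\tfrac12\|\curl k\|^2+\av{W''(k,k)}=\|\nabla s\|^2+2\av{W''(s,s)}-\|\nabla v\|^2-2\|w\|^2 .
\]
On the other hand, (\ref{B1}) gives $\av{\partial_cs_{ab}\partial_as_{cb}}=\|\nabla v\|^2+\|w\|^2-\av{W''(s,s)}$. Comparison with (\ref{P}) yields
\begin{equation}\label{P2}
{\cal P}=\tfrac12\|\curl k\|^2+\av{W''(k,k)}+12\|\nabla\sigma\|^2 .
\end{equation}

The divergence of $k$ on its second index is $D_ak_{ba}=\partial_bv$. By (\ref{sigma}), therefore,
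\[
(\curl k)_{aba}=6\partial_b\sigma+k_{ba}W_a .
\]
The squared length of the left side is at most $\frac12(n-1)|\curl k|^2$. Another use of the Cauchy-Schwarz inequality gives
\[
|k_{ba}W_a|^2\le(n+2)\big(\tfrac12|\curl k|^2+12|\nabla\sigma|^2\big).
\]
The constant $n+2$ is the one that appears in (\ref{G}), and we conclude that
\begin{equation}\label{Ppos}
{\cal P}\ge\av{G(k,k)}\ge c\,\big(\|s\|^2+\|\Omega\|^2\big).
\end{equation}

It remains to prove that the spectrum is discrete. From (\ref{P2}), (\ref{Ppos}) and $W''\ge-C$, the norms of $s$, $\Omega$, $\curl z=\curl k$ and $\nabla\sigma$ are bounded by $C{\cal P}^{1/2}$. Equation (\ref{sigma}) gives the same bound for $\bar\sigma$, hence for $\|\sigma\|_{H^1}$ and $\|v\|$. Equations (\ref{xi}) and (\ref{korn}) then bound $\|\xi\|_{H^1}$, and with it $\|z\|$. Finally (\ref{con}) and (\ref{vill}) bound $\|D\cdot z\|$, and (\ref{B2}) bounds $\|\nabla z\|$. Together with (\ref{T2}) and (\ref{vill}), this gives
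\begin{equation}\label{comp}
\|(z,\sigma,\xi)\|_{H^1}^2\le C{\cal P},\qquad
{\cal T}\le C\|(z,\sigma,\xi)\|_{H^1}\|(z,\sigma,\xi)\|_{L^2}.
\end{equation}

Complete the space of tensors $s$ in the norm ${\cal P}^{1/2}$. The map to $(z,\sigma,\xi)$ remains injective. Indeed, if the triples of a Cauchy sequence tend to zero in $H^1$, then $(W''+C)^{1/2}k$ is Cauchy in $L^2$ and tends to zero, so ${\cal P}\to0$ by (\ref{P2}). On this Hilbert space ${\cal T}$ is positive definite, and it is compact by (\ref{comp}). The spectral theorem provides a basis that diagonalizes both forms, with $0<M_1^2\le M_2^2\le\cdots\to\infty$. We have proved the following.

\medskip
\noindent{\it For every $n$ and every admissible $W$, the linearized theory about (\ref{vac}) consists of one massless graviton and of massive Fierz-Pauli, Proca and scalar fields. All have kinetic terms of the correct sign. Their squared masses are positive, have finite multiplicity and accumulate only at infinity.}

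\subsection{The confining potential}

Let $U\ge0$ be a smooth potential on $\mathbb R^n$ such that, for some $\omega>0$,
\begin{equation}\label{U}
U-\omega^2|y|^2\ \mbox{is convex},\qquad |\nabla U|+\Delta U\le C(1+U).
\end{equation}
Anisotropic oscillators with quartic terms $|y|^4$ are examples. Let $\lambda_0<\lambda_1\le\cdots$ be the eigenvalues of $-\Delta+U$, let $\Psi_0>0$ be its normalized ground state, and put $W=-2\ln\Psi_0$. Then
\begin{equation}\label{ric}
U-\lambda_0=\tfrac14|W'|^2-\tfrac12\Delta W ,
\end{equation}
so the operator (\ref{schr}) is $-\Delta+U-\lambda_0$. Brascamp and Lieb proved that, under the first condition in (\ref{U}), $\Psi_0$ is $e^{-\omega|y|^2/2}$ times a log-concave function \cite[Sec.~6]{BL}. Hence $W''\ge2\omega$, which gives (i) and (ii).

To check (iii), put $Z=\Delta W$, so that $Z^2/n\le|W''|^2\le Z^2$. The Laplacian of (\ref{ric}) is $LZ+|W''|^2=2\Delta U$. Let $0\le\zeta\le1$ be a translate of a fixed cutoff function, supported in a unit ball and equal to $1$ at its center. At a maximum of $m=\zeta^2Z$ we obtain
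\[
m^2/n\le2\Delta U+Cm(1+\zeta|W'|),\qquad \zeta^2|W'|^2\le2m+4U .
\]
Thus $m\le C(1+\sqrt U)$ at that point. By (\ref{U}), $1+U$ varies by a bounded factor on unit balls, so $Z\le C(1+\sqrt U)$ everywhere. Since (\ref{ric}) gives $|W'|^2\ge4(U-\lambda_0)$, condition (iii) follows.

The bound $W''\ge2\omega$ also gives explicit gaps. For spin two, (\ref{B2}) applied to the gradient of an eigenfunction gives $M^2\ge2\omega$. For spin one, (\ref{B4}) applied to $d\hat A$ gives $M^2\ge4\omega$. For spin zero, (\ref{P2}) and the spin-two gap give
\[
{\cal P}\ge2\omega\big(\|s\|^2+12\|\sigma-\bar\sigma\|^2\big).
\]
Since $8\bar\sigma^2=\frac12\av{\tr s}^2\le\frac n2\|s\|^2$, equation (\ref{T}) gives ${\cal T}\le(1+\frac n2)\|s\|^2+12\|\sigma-\bar\sigma\|^2$. We obtain the following.

\medskip
\noindent{\it Every potential satisfying (\ref{U}) is the graviton potential of an exact, ghost-free and linearly stable vacuum. The spin-two squared masses are exactly $\lambda_j-\lambda_0$, and the massive fields obey}
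\begin{equation}\label{gaps}
M^2_{\rm spin\,2}\ge2\omega,\qquad M^2_{\rm spin\,1}\ge4\omega,\qquad M^2_{\rm spin\,0}\ge\frac{4\omega}{n+2}.
\end{equation}

For the harmonic well of \cite{YAJ}, $U=\omega^2|y|^2$ and $W=\omega|y|^2+{\rm const}$. The wave functions are Hermite polynomials, and the vector operator acts as $L+2\omega$. With $d_N=\binom{N+n-1}{n-1}$, the spectrum is
\begin{align*}
\mbox{spin 2:}&\quad M^2=2\omega N,&&N\ge0,&&\mbox{multiplicity }d_N,\\
\mbox{spin 1:}&\quad M^2=2\omega(N+1),&&N\ge1,&&\mbox{multiplicity }nd_N-d_{N+1}.
\end{align*}
The zero-point energy is cancelled exactly, which leaves the graviton massless. The first two bounds in (\ref{gaps}) are attained, the second for $n\ge2$.

In the scalar sector, the trial tensor $s_{ab}=\delta_{ab}$ has $\Omega=0$, $v=\bar W-W$ and $\sigma=v/6-n/4$. It gives ${\cal T}=n(3n+4)/6$ and ${\cal P}=8\omega n/3$. The lightest scalar therefore satisfies
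\[
\frac{4\omega}{n+2}\le M^2\le\frac{16\omega}{3n+4},
\]
so the third bound in (\ref{gaps}) has the correct dependence on $n$.

\section{Positivity of energy}

We now turn to the nonlinear theory. We follow Witten's method \cite{Witten}, in its form for theories without supersymmetry \cite{Townsend,FNSS}. We use the weighted Dirac operator of \cite{BO}, with a potential of Callias type \cite{Callias,CZ}. The new ingredient is to take $W_a\gamma_a$, with auxiliary Clifford generators $\gamma_a$, in place of a superpotential. It is a smooth analogue of the boundary condition used for convex polytopes in \cite{Brendle}.

\subsection{Initial data}

Let $\Sigma$ be a connected spin manifold of dimension $n+3$ without boundary. The data are a complete metric $q$, the extrinsic curvature $K_{ij}=g(\nabla_ie_0,e_j)$, the scalars $\phi^a$ and their normal derivatives $\pi^a$. With $\tau=\tr K-W_a\pi^a$, the constraints contained in (\ref{eom}) are
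\begin{align}
2\rho&=R_q+2\Delta_qW-|dW|^2+\tau^2-|K|^2-W_{ab}(\pi^a\pi^b+d\phi^a\cdot d\phi^b)-V,\nonumber\\
J_i&=\nabla^jK_{ij}-K_{ij}\nabla^jW-\nabla_i\tau-W_{ab}\pi^a\nabla_i\phi^b .\label{constr}
\end{align}
Here $\rho=e^WT_{00}$ and $J_i=e^WT_{0i}$. We assume the dominant energy condition $\rho\ge|J|$ for the additional matter. Integrals over $\Sigma$ carry the weight $e^{-W}$.

We require a closed asymptotic region of the form $\{x\in\mathbb R^3:r=|x|\ge r_0\}\times\mathbb R^n$, with boundary $r=r_0$. In this region $\phi=y$, $\rho$ is integrable, and $q$ is uniformly equivalent to $\delta$. For some $\alpha>1/2$, the difference $p=q-\delta$ is to satisfy
\begin{equation}\label{fall}
|p|\le Cr^{-\alpha},\qquad |\partial p|+|p_{ai}|+|K|+|\pi|\le Cr^{-1-\alpha},
\end{equation}
uniformly in $y$. The components $p_{ai}$ are those with at least one index along $y$. The rest of $\Sigma$ is arbitrary. With $I,J=1,2,3$, the energy and momentum are
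\begin{align*}
E&=\frac12\lim_{r\to\infty}\oint\av{\partial_Jp_{IJ}-\partial_Ip_{ii}}\,dS^I,\\
P_J&=\lim_{r\to\infty}\oint\av{K_{IJ}-\tau\delta_{IJ}}\,dS^I .
\end{align*}
The product of $\mathbb R^n$ with complete, asymptotically flat four-dimensional data obeying the dominant energy condition belongs to this class. In that case $E$ and $P$ are the ADM quantities. We shall prove the following.

\medskip
\noindent{\it For admissible $W$, all such data satisfy $E\ge|P|$. If $E=0$, the data on the universal cover of $\Sigma$ are induced by a spacelike immersion into the vacuum (\ref{vac}).}

\subsection{The spinor identity}

Take a Clifford module over $\Sigma$ with mutually anticommuting generators $c_i$, $c_0$ and $\gamma_a$. The $c_i$ represent an orthonormal frame and are anti-Hermitian, with square $-1$. The generators $c_0$ and $\gamma_a$ are Hermitian and parallel, with square $1$. Writing $c(X)=X_ic_i$, define
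\begin{gather*}
\tilde\nabla_i=\nabla_i+\tfrac12K_{ij}c_jc_0,\qquad \Lambda^a=c(d\phi^a)-\pi^ac_0-\gamma_a,\\
{\cal D}=c_i\tilde\nabla_i-\tfrac12W_a\Lambda^a={\cal D}_0-\tfrac12\tau c_0+\tfrac12W_a\gamma_a ,
\end{gather*}
where ${\cal D}_0=c_i\nabla_i-\frac12c(dW)$. Both ${\cal D}_0$ and ${\cal D}$ are symmetric for the weighted measure. The weighted Lichnerowicz formula \cite{BO} is ${\cal D}_0^2=\nabla^*\nabla+\frac14(R_q+2\Delta_qW-|dW|^2)$. Direct multiplication gives
\begin{align*}
{\cal D}^2&={\cal D}_0^2+\tfrac14(\tau^2+|W'|^2)-\tfrac12c(d\tau)c_0+\tfrac12W_{ab}c(d\phi^a)\gamma_b,\\
\tilde\nabla^*\tilde\nabla&=\nabla^*\nabla+\tfrac14|K|^2-\tfrac12(\nabla^iK_{ij}-K_{ij}\nabla^iW)c_jc_0,\\
W_{ab}\Lambda^{a\dagger}\Lambda^b&=W_{ab}(\pi^a\pi^b+d\phi^a\cdot d\phi^b)+\Delta W+2W_{ab}c(d\phi^a)(\pi^bc_0+\gamma_b).
\end{align*}
With (\ref{constr}) and $V=\Delta W-|W'|^2$, these combine to
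\[
{\cal D}^2=\tilde\nabla^*\tilde\nabla+\tfrac14W_{ab}\Lambda^{a\dagger}\Lambda^b+\tfrac12(\rho+c(J)c_0).
\]
Consequently the density
\[
{\cal I}(\epsilon)=|\tilde\nabla\epsilon|^2+\tfrac14W_{ab}(\Lambda^a\epsilon,\Lambda^b\epsilon)
+\tfrac12\big(\epsilon,(\rho+c(J)c_0)\epsilon\big)-|{\cal D}\epsilon|^2
\]
is the weighted divergence of $Y_i={\rm Re}\,(\epsilon,\tilde\nabla_i\epsilon+c_i{\cal D}\epsilon)$.

In the asymptotic region use the frame $q^{-1/2}\partial$. Let $S_0$ be the space of constant spinors with $\gamma_a\epsilon_0=c_a\epsilon_0$ for every $a$. It is a joint eigenspace of the commuting involutions $c_a\gamma_a$ (no sum). Products of the $\gamma_a$ permute these eigenspaces transitively, so $S_0$ is nonzero and generates the whole fiber. For $\epsilon_0\in S_0$, (\ref{fall}) shows that $\tilde\nabla\epsilon_0$ and $\Lambda^a\epsilon_0$ are $O(r^{-1-\alpha})$. The usual expansion of the spin connection gives
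\[
Y_I=\tfrac14(\partial_Jp_{IJ}-\partial_Ip_{ii}+D_ap_{Ia})|\epsilon_0|^2
+\tfrac12(K_{IJ}-\tau\delta_{IJ})(\epsilon_0,c_Jc_0\epsilon_0),
\]
with an error $O((1+|W'|)r^{-1-2\alpha})$. Here we used $(\epsilon_0,c_ac_0\epsilon_0)=0$, which holds because $c_ac_0$ anticommutes with $c_a\gamma_a$.

The term $D_ap_{Ia}$ has zero mean. There is no flux at $|y|=\infty$, since $|W'|^2$ and $|W''|$ are integrable by (\ref{vill}). Extend $\epsilon_0$ by zero to all of $\Sigma$ with a cutoff in $r$. For every smooth, compactly supported $\psi$ we then have
\begin{equation}\label{mass}
\int_\Sigma{\cal I}(\epsilon_0+\psi)=\tfrac12\big(\epsilon_0,(E+P_Jc_Jc_0)\epsilon_0\big).
\end{equation}
The density is integrable, so this also proves that the limits defining $E$ and $P$ exist.

\subsection{The energy inequality}

Since $W''$ need not be positive everywhere, we modify the Witten condition. Put $\theta_0=1/(n+2)$ and choose a smooth function $\theta(W)$ with values in $[0,\theta_0]$. We take $\theta=\theta_0$ on a sublevel set of $W$ containing the compact set in (ii), and $\theta=0$ for large $W$. Define
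\[
{\cal D}_\theta={\cal D}-\tfrac12\theta W_a\Lambda^a,\qquad
{\sf a}=c_i\tilde\nabla_i\epsilon,\qquad {\sf b}=\tfrac12W_a\Lambda^a\epsilon .
\]
Then ${\cal D}\epsilon={\sf a}-{\sf b}$ and ${\cal D}_\theta\epsilon={\sf a}-(1+\theta){\sf b}$. Also $|\tilde\nabla\epsilon|^2=|\Pi\epsilon|^2+|{\sf a}|^2/(n+3)$, where $\Pi\epsilon$ is the part of $\tilde\nabla\epsilon$ with zero Clifford trace. Completing the square,
\begin{align*}
\frac{|{\sf a}|^2}{n+3}-|{\sf a}-{\sf b}|^2
&=\theta_0|{\sf b}|^2-\frac{n+2}{n+3}\,\big|{\cal D}_\theta\epsilon-(\theta_0-\theta){\sf b}\big|^2\\
&\ge\nu|{\sf b}|^2-(n+2)|{\cal D}_\theta\epsilon|^2 ,
\end{align*}
where $\nu=\theta_0-(\theta_0-\theta)^2\ge\theta_0-\theta_0^2>0$.

The matrix multiplying $\frac14(\Lambda^a\epsilon,\Lambda^b\epsilon)$ is now $W_{ab}+\nu W_aW_b$. It equals $G_{ab}$ where $\theta=\theta_0$, and $W''$ is uniformly positive elsewhere. Hence it is at least $c(\delta_{ab}+W_aW_b)$ everywhere. It therefore controls ${\sf b}$, and through ${\sf a}=(1+\theta){\sf b}+{\cal D}_\theta\epsilon$ we obtain
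\begin{equation}\label{coer}
{\cal I}(\epsilon)\ge c\Big(|\tilde\nabla\epsilon|^2+\sum_a|\Lambda^a\epsilon|^2\Big)-C|{\cal D}_\theta\epsilon|^2 .
\end{equation}

We claim that ${\cal D}_\theta$ maps the smooth, compactly supported spinors onto a dense subspace of $L^2$. Let $\Theta=\frac12\int\theta\,dW$, which is bounded. The operator ${\cal D}_\theta+c(d\Theta)$ is symmetric, so ${\cal D}_\theta^\dagger=e^{-2\Theta}{\cal D}_\theta e^{2\Theta}$. If $\varphi\in L^2$ is orthogonal to the range, then $\varphi'=e^{2\Theta}\varphi$ is a smooth $L^2$ solution of ${\cal D}_\theta\varphi'=0$.

Completeness provides compactly supported cutoffs $\zeta_j$, equal to $1$ on an exhaustion of $\Sigma$, with $|d\zeta_j|\le1/j$. We have $\int{\cal I}(\zeta_j\varphi')=0$ and ${\cal D}_\theta(\zeta_j\varphi')=c(d\zeta_j)\varphi'\to0$ in $L^2$. By (\ref{coer}), $\tilde\nabla\varphi'=0$. If $\varphi'\ne0$, it vanishes nowhere, and in the asymptotic region $|d\ln|\varphi'||\le Cr^{-1-\alpha}$. Then $|\varphi'|$ is bounded below on $\{r\ge r_0,\ |y|\le1\}$. This set has infinite measure, which contradicts $\varphi'\in L^2$ and proves the claim.

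Since ${\cal D}_\theta\epsilon_0\in L^2$, we can choose compactly supported $\psi_j$ such that $\epsilon_j=\epsilon_0+\psi_j$ satisfies ${\cal D}_\theta\epsilon_j\to0$ in $L^2$. Equations (\ref{mass}) and (\ref{coer}) show that $E+P_Jc_Jc_0$ is non-negative on $S_0$. The operators $c_Jc_0$ preserve $S_0$ and are anticommuting involutions, so $P_Jc_Jc_0$ has both eigenvalues $\pm|P|$ there. This proves $E\ge|P|$.

\subsection{The case of zero energy}

Suppose that $E=0$. Then $P=0$, and (\ref{coer}) gives $\tilde\nabla\epsilon_j\to0$ and $\Lambda^a\epsilon_j\to0$ in $L^2$. For sufficiently large $r_1$, the radial Hardy inequality and the decay of $K$ give $\|\psi/r\|\le C\|\tilde\nabla\psi\|$ on $r\ge r_1$, for compactly supported $\psi$. Thus $\psi_j/r$ converges in $L^2$ there. Since $\Sigma$ is connected, $\epsilon_j$ converges in $H^1_{\rm loc}$. The limit obeys $\tilde\nabla\epsilon=0$ and $\Lambda^a\epsilon=0$, and $(\epsilon-\epsilon_0)/r$ is square integrable at large $r$.

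The $\gamma_a$ commute with $\tilde\nabla$. Applying their products, we obtain a parallel spinor asymptotic to each constant spinor. This correspondence is injective, because a nonzero constant divided by $r$ is not square integrable. Hence $\tilde\nabla$ is flat, which means that $(q,K)$ satisfies the Gauss-Codazzi equations of Minkowski space. The universal cover of $\Sigma$ therefore immerses in that space.

Finally, $\Lambda^a\epsilon=0$ says that Clifford multiplication by the spacetime gradient $N^a=d\phi^a-\pi^ae_0$ acts as $\gamma_a$ on the spinors asymptotic to $S_0$. Differentiating, every derivative of $N^a$ annihilates these spinors. It anticommutes with the $\gamma_b$, so it annihilates all spinors and must vanish. The Clifford relations of the $\gamma_a$ give $N^a\cdot N^b=\delta^{ab}$. The $\phi^a$ are thus orthonormal linear coordinates on Minkowski space, and the data are those of (\ref{vac}).

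\subsection{Backgrounds of Randall-Sundrum type}

The inequality $E\ge|P|$ does not depend on confinement. Replace (ii) and (iii) by the integrability of $e^{-W}(1+|W'|^2+|W''|)$, and assume that the Einstein-frame metric $u^{-2}q$ is complete. Take $\theta\equiv\theta_0$, so that $e^{2\Theta}=u$. By (i), (\ref{coer}) still holds, with $c$ a positive continuous function of $\phi$. Completeness now gives $|d\zeta_j|\le1/(ju)$, so again $c(d\zeta_j)\varphi'\to0$ in $L^2$. The rest of the proof of $E\ge|P|$ is unchanged. This covers, for example, $u\propto(1+|y|^2/l^2)^{1/2}$, a smooth thick brane of codimension $n$ whose Einstein-frame metric approaches $AdS_5\times S^{n-1}$.

\section{Conclusions}

We have shown that a confining potential can localize gravity consistently in any number of non-compact extra dimensions. Each potential in the class (\ref{U}) belongs to an exact vacuum with a massless graviton and with positive, quantized masses in all other sectors. The energy is also positive at the nonlinear level. The three inequalities (\ref{Tpos}), (\ref{Ppos}) and (\ref{coer}) all rest on the convexity of the inverse warp factor, which is the null energy condition.

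Some limits of these results should be noted. The metric $g$ is flat and complete, but for admissible $W$ the region $|y|=\infty$ lies at finite distance in the Einstein frame. For the oscillator it is a curvature singularity of that frame, as in five-dimensional soft walls. For this reason the solutions do not conflict with \cite{Li}, where an infinite Einstein-frame radius is assumed. Positivity of energy is also not a proof of global existence for the nonlinear evolution.

We have treated a flat brane, whereas \cite{YAJ} considered a de Sitter one. Replacing $W_{ab}$ by $W_{ab}-\Lambda\delta_{ab}$ in the kinetic term of (\ref{action}), and $V$ by $V+(n+2)\Lambda$, gives an exact solution $dS_4\times\mathbb R^n$ with $R_{\mu\nu}=\Lambda g_{\mu\nu}$. We have not proved its stability. Since $V$ is chosen to fit the vacuum, we make no claim about the cosmological constant problem.

\end{document}
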